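\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,tikz}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\SL}{\operatorname{SL}_2}
\newcommand{\den}{\operatorname{den}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Construction}[Lemma]{Construction}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Example}[Lemma]{Example}

\begin{document}
\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title[Generalised $\SL$-tilings]{Generalised $\SL$-tilings and double dissections of the strip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Holm and J\o rgensen showed that triangulations of the strip parametrise the $\SL$-tilings with enough ones.

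\medskip\noindent
A generalised $\SL$-tiling is a matrix of positive integers whose adjacent $2\times2$ minors are $0$ or $1$. Unlike an $\SL$-tiling, it can have infinite rank.

\medskip\noindent
We classify all generalised $\SL$-tilings. In particular, we extend the bijection of Holm and J\o rgensen by replacing triangulations with double dissections, which have arcs of two colours.
\end{abstract}

\maketitle

\section{Introduction}

This paper proves the following result, whose precise form is Theorem \ref{thm:main}.

{\bf Main Theorem. }{\em
Reduced generalised $\SL$-tilings with enough ones are in bijection with double dissections of the strip. The bijection extends to a classification of all generalised $\SL$-tilings, reduced or not, with or without ones.}

A {\em generalised $\SL$-tiling} is a matrix of positive integers, usually bi-infinite, in which every adjacent $2\times2$ minor is $0$ or $1$. It is an {\em $\SL$-tiling} if all these minors are $1$. It is {\em reduced} if no two adjacent rows, and no two adjacent columns, are proportional; this is automatic for $\SL$-tilings. It has {\em enough ones} if the entry $1$ occurs in every northeast and every southwest quadrant.

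A {\em double dissection} consists of triangulated polygons along the two edges of the strip, together with red and blue arcs which connect the edges. Arcs of the same colour never cross, and a red arc can cross a blue one in only one of the two possible directions. See Definition \ref{def:double} for the full conditions, and Figure \ref{fig:example} for an example. A triangulation of the strip becomes a double dissection if its connecting arcs are given both colours.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=0.9,baseline=0]
\draw (0.5,1)--(6.5,1) (0.5,-1)--(6.5,-1);
\foreach \k in {1,...,6}{
  \node[above] at (7-\k,1) {$\k^\circ$};
  \node[below] at (\k,-1) {$\k_\circ$};}
\foreach \a/\b in {5/2,5/3,4/3,2/4,2/5}{\draw[red] (7-\a,1)--(\b,-1);}
\foreach \a/\b in {4/2,2/3}{\draw[blue,dashed] (7-\a,1)--(\b,-1);}
\end{tikzpicture}
\qquad
$\begin{matrix}
4&2&1&1&1&1\\ 2&1&1&1&1&1\\ 2&1&1&1&2&3\\
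1&1&1&1&2&3\\ 1&1&1&2&4&6\\ 1&1&2&5&10&15
\end{matrix}$
\caption{Part of a double dissection, with the blue arcs dashed, and the corresponding part of its tiling}
\label{fig:example}
\end{figure}

$\SL$-tilings are due to Assem, Reutenauer, and Smith \cite{ARS}. The result which we extend is \cite[thm.\ 9.2]{HJ1}.

{\bf Theorem }(Holm and J\o rgensen).
{\em Conway--Coxeter counting maps the triangulations of the strip bijectively onto the $\SL$-tilings with enough ones.}

Bessenrodt, Holm, and J\o rgensen \cite{BHJ2} later obtained every $\SL$-tiling from a triangulation of a disc with at most four accumulation points. Short \cite{S} gave a bijective classification by pairs of paths in the Farey graph, building on Morier-Genoud, Ovsienko, and Tabachnikov \cite{MOT}. Karpenkov, Short, van Son, and Zabolotskii \cite{KSSZ} extended this to tame tilings whose adjacent minors have any fixed non-zero value. All these results concern matrices of rank $2$. By contrast, $t_{ij}=2^{\max(0,i+j)}$ is a generalised $\SL$-tiling of infinite rank.

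The idea of allowing the minors $0$ and $1$ is not ours. Generalised friezes with this property were constructed from polygon dissections in \cite{BHJ1} and \cite{B}, and from rigid objects in \cite{HJ2}. The count of order ideals in Construction \ref{con:C} is modelled on the count of submodules in \cite{HJ2}, and the matrix products used to analyse it are a variant of those in \cite{ARS}. Our contribution is the two-colour model and the proof that the classification is complete. The method of \cite{HJ1}, which identifies the rectangle between two ones with part of the frieze of a polygon, does not carry over: such a rectangle need not come from any polygon dissection, see Example \ref{exa:nopolygon}.

Here is the plan. Sections \ref{sec:def} and \ref{sec:Farey} contain definitions and background. Section \ref{sec:Phi} constructs a map $\Phi$ from combinatorial data to tilings. Sections \ref{sec:I}--\ref{sec:III} analyse an arbitrary tiling, and Section \ref{sec:Psi} inverts $\Phi$. Appendix \ref{app} shows that the situation changes completely if the minor $-1$ is also allowed.

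\section{Definitions}
\label{sec:def}

The letters $I,J,K,L$ denote non-empty intervals of $\BZ$, finite or infinite. Row indices increase downwards and column indices to the right. For $p,q\in\BZ\times\BZ$ we write $p\leq q$ if this holds in both coordinates, and $p\ll q$ if it holds strictly in both. Set $\eps=(1,1)$.

\begin{Definition}
A {\em generalised $\SL$-tiling} on $I\times J$, henceforth just a {\em tiling}, is a map $t:I\times J\to\{1,2,3,\ldots\}$ such that
\[
  \delta_{ij}=\delta_{ij}(t)=t_{ij}t_{i+1,j+1}-t_{i,j+1}t_{i+1,j}
\]
is $0$ or $1$ whenever it is defined. A {\em one} of $t$ is a position $p$ with $t_p=1$.

The tiling is {\em reduced} if no two adjacent rows or columns are proportional; equivalently, each row and each column of the matrix $\delta$ contains a $1$. It is a {\em core} if each row and each column of $t$ contains a one. A tiling on $\BZ\times\BZ$ has {\em enough ones} if, for each $(i,j)$, it has a one $(k,l)$ with $k<i$, $l>j$, and a one $(k,l)$ with $k>i$, $l<j$.
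\end{Definition}

\begin{Definition}
\label{def:pair}
A {\em compatible pair} on $K\times L$ is a pair $(R,B)$ of subsets of $K\times L$, with $R+\eps$ and $B-\eps$ also contained in $K\times L$, which satisfies the following.
\begin{enumerate}
\item There is no relation $p\ll q$ with $p,q\in R$, or with $p,q\in B$, or with $p\in R$ and $q\in B$.
\item For each $p\in K\times L$, the sets
\[
  R_p=\{\,r\in R\mid r\ll p\,\},\qquad B_p=\{\,b\in B\mid p\ll b\,\}
\]
are finite.
\end{enumerate}
The pair is {\em full} if, whenever $k,k+1\in K$, either $R$ meets row $k$ or $B$ meets row $k+1$, and the same holds for columns.
\end{Definition}

\begin{Remark}
Tilings and compatible pairs are preserved by transposition. They are also preserved by the {\em half turn} $p\mapsto-p$, under which $R$ and $B$ change roles.
\end{Remark}

We use the strip of \cite{HJ1}. Its upper edge has vertices $i^\circ$ and its lower edge has vertices $j_\circ$, for $i,j\in\BZ$, numbered in opposite directions. An {\em internal arc} joins two non-consecutive vertices on the same edge. A {\em connecting arc} $(i^\circ,j_\circ)$ is identified with the position $(i,j)$. Thus two connecting arcs $p,q$ cross precisely when $p\ll q$ or $q\ll p$. A {\em triangulation of the strip} is a maximal non-crossing set of arcs which has connecting arcs in every northeast and every southwest quadrant.

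\begin{Definition}
\label{def:double}
Let $\fI$ be a non-crossing set of internal arcs. A vertex is {\em exposed} if it does not lie strictly between the ends of an arc of $\fI$. We call $\fI$ a {\em border} if the following hold on each edge.
\begin{enumerate}
\item The exposed vertices are unbounded in both directions.
\item If $i<k$ are consecutive exposed vertices with $k-i\geq2$, then $\fI$ contains the arc from $i$ to $k$ and a triangulation of the polygon with vertices $i,i+1,\ldots,k$.
\end{enumerate}
Renumber the exposed vertices of each edge by $\BZ$, in increasing order. This identifies the connecting arcs between exposed vertices with $\BZ\times\BZ$. A {\em double dissection of the strip} is a triple $(\fI,R,B)$, where $\fI$ is a border and $(R,B)$ is a full compatible pair of sets of such arcs. The arcs in $R$ are {\em red} and those in $B$ are {\em blue}.
\end{Definition}

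\section{Reminder on Farey paths}
\label{sec:Farey}

\begin{Definition}
Write $\den(\xi)$ for the positive denominator of a rational number $\xi$ in lowest terms. Rationals $\xi<\eta$ are {\em neighbours} if $\den(\xi)\den(\eta)(\eta-\xi)=1$. A {\em Farey path} on $I$ is an increasing sequence $x=(x_i)_{i\in I}$ of rationals in which consecutive terms are neighbours. It is {\em anchored} if some term is an integer.
\end{Definition}

\begin{Remark}
We need three standard facts.

(F1) No integer lies strictly between neighbours $\xi<\eta$. Otherwise we would have $\eta-\xi\geq1/\den(\xi)+1/\den(\eta)$.

(F2) An anchored Farey path is determined, up to adding an integer, by its sequence of denominators. Indeed, these give the differences $x_{i+1}-x_i$ and the positions of the integer terms.

(F3) For $k-i\geq2$ and $n\in\BZ$, the Farey paths $n=x_i<\cdots<x_k=n+1$ are in bijection with the triangulations of the polygon with vertices $i,\ldots,k$. The denominators are found by Conway--Coxeter counting: label $i$ and $k$ by $1$, and whenever two vertices of a triangle are labelled, label the third by their sum. See \cite{CC}, \cite{MOT}, \cite{S}.
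\end{Remark}

If $x$ is anchored, let $\langle x\rangle$ be the set of all $\lfloor x_i\rfloor$ and $\lceil x_i\rceil$. An element of $\langle x\rangle$ is {\em hidden} if it is not a term of $x$. By (F1), $\langle x\rangle$ is an interval of $\BZ$, and only a least or greatest element can be hidden.

\section{From double dissections to generalised $\SL$-tilings}
\label{sec:Phi}

\begin{Construction}
\label{con:C}
For a finite set $P\subseteq\BZ\times\BZ$, let $\iota(P)$ be the number of order ideals of the poset $(P,\leq)$. This number is unchanged by the half turn, and it equals $1$ only for $P=\emptyset$. Given a compatible pair $(R,B)$ on $K\times L$, define a matrix $C=C(R,B)$ on $K\times L$ by
\[
  C_p=\iota(R_p)\,\iota(B_p).
\]
\end{Construction}

For instance, take $p=(6,5)$ in Figure \ref{fig:example}. Then $B_p$ is empty, and $R_p$ consists of $(5,2)\leq(5,3)\geq(4,3)$ and the isolated element $(2,4)$. So $C_p=5\cdot2=10$.

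\begin{Proposition}
\label{pro:C}
The matrix $C=C(R,B)$ is a core, and
\begin{equation}
\label{equ:RB}
  R=\{\,p\mid C_p=1,\ \delta_p(C)=1\,\},\quad
  B=\{\,p\mid C_p=1,\ \delta_{p-\eps}(C)=1\,\}.
\end{equation}
It is reduced if and only if $(R,B)$ is full.
\end{Proposition}

\begin{proof}
Put $c_p=\iota(R_p)$ and $c'_p=\iota(B_p)$.

$c$ is a tiling: Fix $p=(i,j)$ with $p,p+\eps\in K\times L$. Let $P=R_p$, let $X$ be the part of $R$ in row $i$ strictly to the left of $p$, and let $Y$ be the part of $R$ in column $j$ strictly above $p$. Then
\[
  R_{(i+1,j)}=P\cup X,\quad R_{(i,j+1)}=P\cup Y,\quad
  R_{p+\eps}=P\cup X\cup Y\cup(\{p\}\cap R).
\]
The sets $X$ and $Y$ are chains, and no element of $X$ is comparable to an element of $Y$. If $p\in R$, then $P=\emptyset$ and $p$ is the greatest element of $R_{p+\eps}$. Hence $c_{p+\eps}=\iota(X)\iota(Y)+1$ and $\delta_p(c)=1$. If $p\notin R$ and $P=\emptyset$, then $\delta_p(c)=0$.

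Now suppose $p\notin R$ and $P\neq\emptyset$. By Definition \ref{def:pair}(i), we can list $R_{p+\eps}$ from southwest to northeast, so that rows weakly decrease and columns weakly increase. The list consists of $X$, then the elements $p_1,\ldots,p_n$ of $P$, then $Y$. Comparable elements lie in the same row or column, so the order is generated by the relations between consecutive elements of the list.

For $\alpha,\beta\in\{0,1\}$, let $N_{\alpha\beta}$ count the ideals of $P$ whose indicator function is $\alpha$ at $p_1$ and $\beta$ at $p_n$. Then $N=T_1\cdots T_{n-1}$, where $T_l$ is
\[
  \begin{pmatrix}1&0\\1&1\end{pmatrix},\quad
  \begin{pmatrix}1&1\\0&1\end{pmatrix},\quad\text{or}\quad
  \begin{pmatrix}1&1\\1&1\end{pmatrix}
\]
according as $p_l\leq p_{l+1}$, $p_l\geq p_{l+1}$, or neither. So $\det N\in\{0,1\}$.

Let $a_\alpha$ be the number of ways to extend such an ideal to $P\cup X$. The only possible generating relation between $P$ and $X$ is $p_1\leq\max X$. Hence $a_1=|X|+1$, while $a_0$ is $|X|$ or $|X|+1$. Similarly, the numbers $b_\beta$ of extensions to $P\cup Y$ satisfy $b_1-b_0\in\{0,1\}$. We have
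\[
  \begin{pmatrix}c_{ij}&c_{i,j+1}\\c_{i+1,j}&c_{i+1,j+1}\end{pmatrix}
  =\begin{pmatrix}1&1\\a_0&a_1\end{pmatrix}N\begin{pmatrix}1&b_0\\1&b_1\end{pmatrix},
\]
so $\delta_p(c)\in\{0,1\}$. By the half turn, $c'$ is also a tiling.

$C$ is a tiling: Consider the square with opposite corners $p$ and $p+\eps$. If $c>1$ at one of its corners, then $r\leq p$ for some $r\in R$. If $c'>1$ at one of its corners, then $p\ll b$ for some $b\in B$. Together these would give $r\ll b$. So one of $c,c'$ is identically $1$ on the square, and $C$ agrees there with the other.

$C$ is a core: In row $i$, the positions with $c=1$ form an initial segment, and those with $c'=1$ form a final segment. Both are non-empty by Definition \ref{def:pair}(ii). If they were disjoint, there would be a $j$ with $c'_{ij}>1$ and $c_{i,j+1}>1$. This gives $(i,j)\ll b$ and $r\ll(i,j+1)$ for some $b\in B$ and $r\in R$, whence $r\ll b$, a contradiction. Columns are treated by transposition.

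Equation \eqref{equ:RB}: If $p\in R$, then $C_p=1$ by Definition \ref{def:pair}(i). For any $p$ with $C_p=1$ we have $R_p=B_p=\emptyset$. So $\delta_p(C)=\delta_p(c)$, and we saw above that this is $1$ precisely when $p\in R$. The half turn gives the formula for $B$.

Reducedness: If $R$ meets row $k$ or $B$ meets row $k+1$, then rows $k$ and $k+1$ of $C$ are not proportional, by \eqref{equ:RB}. Otherwise they are equal, by the definition of $C$. The same applies to columns.
\end{proof}

The next construction inserts rows without ones.

\begin{Construction}
Let $x$ be an anchored Farey path on $I$, and let $u$ be a matrix of positive integers on $\langle x\rangle\times J$ with rows $u_n$. Define $x*u$ on $I\times J$ as follows. If $x_i=n$ is an integer, then row $i$ is $u_n$. If $n<x_i<n+1$, then row $i$ is
\begin{equation}
\label{equ:star}
  \den(x_i)\big((n+1-x_i)\,u_n+(x_i-n)\,u_{n+1}\big).
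\end{equation}
The corresponding operation on columns is written $u*y$. The two operations commute.
\end{Construction}

\begin{Lemma}
\label{lem:star}
If $n\leq x_i<x_{i+1}\leq n+1$, then $\delta_{ij}(x*u)=\delta_{nj}(u)$ for all $j$. Consequently, $x*u$ is a reduced tiling if and only if $u$ is. Moreover, row $i$ of $x*u$ has no ones unless $x_i$ is an integer.
\end{Lemma}

\begin{proof}
Rows $i,i+1$ arise from $u_n,u_{n+1}$ by a matrix whose determinant is $\den(x_i)\den(x_{i+1})(x_{i+1}-x_i)=1$. Each pair $x_i,x_{i+1}$ lies in some $[n,n+1]$ by (F1). Each $n$ with $n,n+1\in\langle x\rangle$ occurs in this way because $x$ is anchored. So $\delta(x*u)$ arises from $\delta(u)$ by repeating rows. For the last claim, note that both coefficients in \eqref{equ:star} are positive integers.
\end{proof}

\begin{Construction}
\label{con:Phi}
A {\em datum} on $I\times J$ is a tuple $(x,y,R,B)$, where $x$ and $y$ are anchored Farey paths on $I$ and $J$, and $(R,B)$ is a full compatible pair on $\langle x\rangle\times\langle y\rangle$ such that $R\cup B$ meets no hidden column. We identify data which differ by adding integers to $x$ and $y$ and translating $(R,B)$ accordingly. Set
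\[
  \Phi(x,y,R,B)=x*C(R,B)*y.
\]
This is a reduced tiling by Proposition \ref{pro:C} and Lemma \ref{lem:star}. Note that $R\cup B$ is allowed to meet hidden rows. The asymmetry arises because we will remove rows before columns when inverting $\Phi$.

By (F1) and (F3), a border amounts to a pair of Farey paths $x,y$ on $\BZ$, unbounded in both directions and taken up to adding integers. The exposed vertices correspond to the integer terms, and nothing is hidden. So {\em double dissections are the same as data on $\BZ\times\BZ$ whose paths are unbounded in both directions}. In particular, $\Phi$ is defined on double dissections.
\end{Construction}

\section{Properties of tilings I: Adjacent rows}
\label{sec:I}

Throughout this section, $t$ is a tiling.

\begin{Lemma}
\label{lem:rectangle}
If $p\ll q$ are ones of $t$, then the other two corners of the rectangle spanned by $p$ and $q$ are ones, and all adjacent minors inside the rectangle vanish.
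\end{Lemma}

\begin{proof}
Let $p=(i,j)$ and $q=(k,l)$. The quotient $t_{ij}t_{kl}/(t_{il}t_{kj})$ is at most $1$. It is the product of the corresponding quotients for the unit squares in the rectangle, and each of these is at least $1$. So all the quotients equal $1$.
\end{proof}

\begin{Lemma}
\label{lem:ratio}
Let $v,w$ be adjacent rows of $t$, in either order, which are not proportional. Set $\rho_j=w_j/v_j$. If an integer $m$ lies weakly between two values of $\rho$, then $v_j=1$ and $w_j=m$ for some $j$.
\end{Lemma}

\begin{proof}
The sequence $\rho$ is monotone. If $\rho_j\neq\rho_{j+1}$, then the minor in columns $j,j+1$ is $1$, so the fractions $w_j/v_j$ and $w_{j+1}/v_{j+1}$ are in lowest terms and are neighbours. By (F1), $m$ is a value of $\rho$. Since $\rho$ is not constant, the interval on which $\rho=m$ has an end $j$ next to which $\rho$ changes. There $w_j/v_j$ is in lowest terms.
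\end{proof}

\begin{Lemma}
\label{lem:noone}
Let $w',v,w$ be the rows $i-1,i,i+1$ of $t$. Suppose that $v$ has no ones and is proportional to neither $w'$ nor $w$. Then $\delta_{i-1,j}=\delta_{ij}$ for all $j$, and $w'+w$ is an integer multiple of $v$.
\end{Lemma}

\begin{proof}
If $\delta_{ij}=1$, then $v_j$ and $v_{j+1}$ are coprime. Conversely, suppose that they are coprime and $\delta_{ij}=0$. Then $w_j/v_j=w_{j+1}/v_{j+1}$ is an integer, so $v$ has a one by Lemma \ref{lem:ratio}, a contradiction. Thus $\delta_{ij}=1$ if and only if $\gcd(v_j,v_{j+1})=1$. The same criterion holds for $\delta_{i-1,j}$, which proves the first claim. It follows that
\[
  v_j(w'+w)_{j+1}-v_{j+1}(w'+w)_j=\delta_{ij}-\delta_{i-1,j}=0,
\]
so $w'+w$ is a rational multiple of $v$. The multiple is an integer since $v$ has two coprime entries.
\end{proof}

\begin{Lemma}
\label{lem:share}
Let $v,w$ be adjacent rows of $t$ which are not proportional, and suppose that $v$ has a one. Then $w=mv+h$, where $m\geq0$ is an integer, $h$ is a row of positive integers, and $v_j=h_j=1$ for some $j$. If $w$ also has a one, then $w=h$.
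\end{Lemma}

\begin{proof}
Let $m+1=\min\{\,w_j\mid v_j=1\,\}$ and $h=w-mv$. Then $v_j=h_j=1$ where the minimum is attained. If some entry of $h$ were at most $0$, then $m$ would lie weakly between two values of $w_j/v_j$, and Lemma \ref{lem:ratio} would contradict the choice of $m$. Finally, all entries of $w$ are at least $m+1$, so $m=0$ if $w$ has a one.
\end{proof}

\section{Properties of tilings II: Removing rows}
\label{sec:II}

We first remove proportional rows and columns, and then rows without ones.

\begin{Definition}
\label{def:inflation}
Let $t'$ be a tiling on $I'\times J'$. Choose weakly increasing surjections $\pi:I\to I'$ and $\sigma:J\to J'$. Choose positive integers $a_i$ and $b_j$ such that $a_i=a_{i+1}=1$ whenever $\pi(i)\neq\pi(i+1)$, and $b_j=b_{j+1}=1$ whenever $\sigma(j)\neq\sigma(j+1)$. The matrix
\[
  t_{ij}=a_i\,b_j\,t'_{\pi(i)\sigma(j)}
\]
is called an {\em inflation} of $t'$. It is a tiling, since $\delta(t)$ arises from $\delta(t')$ by inserting rows and columns of zeros.
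\end{Definition}

\begin{Proposition}
\label{pro:inflation}
A tiling $t$ of rank at least $2$ is an inflation of a reduced tiling $t'$ with at least two rows and two columns. The tuple $(t',\pi,\sigma,a,b)$ is unique up to translating $I'$ and $J'$.
\end{Proposition}

\begin{proof}
Let $a_i$ be the greatest common divisor of row $i$. If rows $i,i+1$ are not proportional, then some $\delta_{ij}$ is $1$, so $a_i=a_{i+1}=1$. Divide row $i$ by $a_i$ for each $i$. Each maximal run of proportional rows now consists of equal rows, and we keep one row from each run. The effect on $\delta$ is to delete its zero rows. Doing the same to the columns gives $t'$.

For uniqueness, the fibres of $\pi$ must be the maximal runs of proportional rows of $t$. Each row of $t'$ has two adjacent coprime entries, and these occur in $t$ in columns with $b_j=1$. So $a_i$ must be the greatest common divisor of row $i$. The same argument determines $\sigma$ and $b$, and then $t'$ is determined.
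\end{proof}

\begin{Proposition}
\label{pro:rows}
Let $t$ be a reduced tiling which has a one. Then $t=x*u$, where $x$ is an anchored Farey path and $u$ is a reduced tiling with a one in each row. The pair $(x,u)$ is unique up to adding an integer to $x$ and renumbering the rows of $u$ accordingly.
\end{Proposition}

\begin{proof}
Existence: Number the rows of $t$ which have ones by consecutive integers. If row $i$ receives the number $n$, set $x_i=n$ and let $u_n$ be this row.

Consider such a row $v=u_n$, and suppose that $i+1\in I$. Write row $i+1$ as $mv+h$, with $v_j=h_j=1$, as in Lemma \ref{lem:share}. Let $l\geq i$ range over the indices for which no row strictly between $i$ and $l$ has a one. By Lemma \ref{lem:noone} and induction, row $l$ equals $\alpha_lv+\beta_lh$ for integers satisfying
\[
  (\alpha_i,\beta_i)=(1,0),\quad(\alpha_{i+1},\beta_{i+1})=(m,1),\quad
  \alpha_l\beta_{l+1}-\beta_l\alpha_{l+1}=1.
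\]
We have $\alpha_l+\beta_l=t_{lj}>0$. So the numbers $\xi_l=\beta_l/(\alpha_l+\beta_l)$ form a Farey path which starts at $0$, and $\den(\xi_l)=\alpha_l+\beta_l$.

By (F1), this path cannot pass $1$ without taking the value $1$. If $0<\xi_l<1$, then $\alpha_l,\beta_l\geq1$, so row $l$ has no ones. If $\xi_l=1$, then row $l$ is $h$, which has a one, and the range of $l$ ends. Hence either $h$ is the next row with a one, so that $h=u_{n+1}$, or there is no such row and we define $u_{n+1}=h$. In both cases set $x_l=n+\xi_l$. Then row $l$ is given by \eqref{equ:star}.

If there is a first row with a one, then the rows above it are treated in the same way after a half turn. We obtain $t=x*u$, where each row of $u$ has a one. By Lemma \ref{lem:star}, $u$ is a reduced tiling.

Uniqueness: Let $t=x*u$ be as in the statement. By Lemma \ref{lem:share}, the rows $u_n$ and $u_{n+1}$ have a one in a common column. The coefficients in \eqref{equ:star} have sum $\den(x_i)$, so $\den(x_i)$ is the least entry of row $i$ of $t$. By (F2), this determines $x$ up to adding an integer. Each pair $u_n,u_{n+1}$ is then recovered from two adjacent rows of $t$ by inverting the matrix in the proof of Lemma \ref{lem:star}.
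\end{proof}

\section{Properties of tilings III: Absence of ones}
\label{sec:III}

A reduced tiling without ones turns out to have no vanishing minors. Such tilings are therefore covered by \cite{BHJ2} and \cite{S}, and the uniqueness of their least entry was found in \cite{BHJ2}. We include a normal form so that the classification is self-contained.

\begin{Proposition}
\label{pro:noones}
Let $I$ and $J$ each have at least two elements. The formula
\begin{equation}
\label{equ:noones}
  t_{ij}=\den(x_i)\den(y_j)\big((1-x_i)(1-y_j)+x_iy_j\big)
\end{equation}
gives a bijection from the pairs of Farey paths $x$ on $I$ and $y$ on $J$, with all terms in the open interval $(0,1)$ and with $\frac12$ a term of $x$, to the reduced tilings on $I\times J$ without ones. All adjacent minors of these tilings are $1$.
\end{Proposition}

\begin{proof}
Formula \eqref{equ:noones} says that row $i$ is $\alpha_ig+\beta_if$, where
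\[
  (\alpha_i,\beta_i)=\den(x_i)(1-x_i,x_i),\qquad (g_j,f_j)=\den(y_j)(1-y_j,y_j).
\]
These are pairs of positive integers, and consecutive pairs have determinant $1$. So all entries of $t$ are at least $2$ and all adjacent minors are $1$.

Surjectivity: Let $t$ be reduced without ones. Lemma \ref{lem:noone} and its transpose show that $\delta$ is constant, hence equal to $1$. Let $v$ be a row which contains the least entry of $t$. The half turn preserves the form of \eqref{equ:noones}, replacing $x_i,y_j$ by $1-x_{-i},1-y_{-j}$. So we can assume that there is a row $w$ directly below $v$.

By Lemma \ref{lem:ratio}, there is an integer $m$ with $m<w_j/v_j<m+1$ for all $j$. Hence $f=w-mv$ and $g=v-f$ are positive, and $y_j=f_j/v_j$ is a Farey path in $(0,1)$ with $\den(y_j)=v_j$. By Lemma \ref{lem:noone}, row $i$ equals $\alpha_ig+\beta_if$ for integer pairs $(\alpha_i,\beta_i)$ with consecutive determinants $1$. The pair belonging to $v$ is $(1,1)$.

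We show by induction, moving away from $v$, that all the pairs are positive. Let $(\alpha,\beta)$ be next to a positive pair. If $\alpha\beta<0$, then the determinant of the two pairs has absolute value at least $2$. If $\alpha,\beta\leq0$, then the row is not positive. If one coefficient is $0$ and the other is positive, then the row is $f$ or $g$, which contradicts the choice of $v$. So $\alpha,\beta\geq1$. Setting $x_i=\beta_i/(\alpha_i+\beta_i)$ gives \eqref{equ:noones}.

Injectivity: In \eqref{equ:noones}, the row $v=g+f$ with $x_i=\frac12$ is entrywise smaller than all other rows, so it is determined by $t$. After a half turn, if necessary, it has a row $w$ directly below it. Then $w=\alpha v+f$ for an integer $\alpha$, so $y_j$ is the fractional part of $w_j/v_j$. This determines $y$, hence the linearly independent rows $g$ and $f$, hence $x$.
\end{proof}

\section{From generalised $\SL$-tilings to double dissections}
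\label{sec:Psi}

The remaining step is to find the red and blue arcs.

\begin{Proposition}
\label{pro:cores}
Each core $C$ equals $C(R,B)$ for a unique compatible pair $(R,B)$.
\end{Proposition}

\begin{proof}
Uniqueness follows from \eqref{equ:RB}. For existence, define $R$ and $B$ by \eqref{equ:RB}, and let $S$ be the set of ones of $C$.

$(R,B)$ is a compatible pair: By Lemma \ref{lem:rectangle}, there is no relation $r\ll s$ or $s\ll b$ with $r\in R$, $s\in S$, $b\in B$. This gives Definition \ref{def:pair}(i). Given $p=(i,j)$, choose ones $(i,j')$ and $(i',j)$. An element $(k,l)$ of $R_p$ is not $\ll$ either of them, so $j'\leq l<j$ and $i'\leq k<i$. Thus $R_p$ is finite, and by the half turn so is $B_p$.

Set $C'=C(R,B)$. By the previous paragraph, $C'$ has the value $1$ on $S$. We must show $C=C'$.

$S$ is convex: Let $(i,j),(i,j')\in S$ and $j<l<j'$. Choose a one $(k,l)$. If $k<i$, then $(k,l)\ll(i,j')$, and if $k>i$, then $(i,j)\ll(k,l)$. In either case Lemma \ref{lem:rectangle} gives $(i,l)\in S$, and for $k=i$ this is trivial. So $S$ meets each row in an interval, and likewise each column. Combining this with Lemma \ref{lem:rectangle} shows that $s\leq q\leq s'$ with $s,s'\in S$ implies $q\in S$.

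The region southeast of $S$: Let
\[
  U=\{\,q\notin S\mid s\leq q\text{ for some }s\in S\,\},
\]
and take $q=(i,j)\in U$. By convexity, no element of $S$ is $\geq q$. So there are ones $(i,j')$ and $(i',j)$ with $j'<j$ and $i'<i$. This has two consequences.

First, if $(k,l)\in U$ and $(k,l)\leq q$, then $l>j'$ and $k>i'$, again by convexity. So only finitely many elements of $U$ are $\leq q$.

Secondly, the north neighbour $q_1=(i-1,j)$ and the west neighbour $q_2=(i,j-1)$ lie in $S\cup U$. So does $p=q-\eps$. Indeed, if $q_1$ or $q_2$ is in $U$, then $p$ is a west or north neighbour of an element of $U$. If both are in $S$, then $C_pC_q\leq2$, which forces $C_p=1$.

$C=C'$: Suppose that the two matrices differ somewhere on $U$, and choose a minimal such $q$. Then they agree at $q_1$, $q_2$, and $p$. If $C_p=1$, then each of $\delta_p(C)$ and $\delta_p(C')$ is $1$ precisely when $p\in R$, by the definition of $R$ and Proposition \ref{pro:C}. If $C_p\geq2$, then both minors lie in $\{0,1\}$ and are congruent to $-C_{q_1}C_{q_2}$ modulo $C_p$. In either case the minors are equal, so $C_q=C'_q$, a contradiction.

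Thus $C=C'$ at every position which is $\geq$ an element of $S$. By the half turn, the same holds at every position which is $\leq$ an element of $S$. This covers all positions, since each row has a one.
\end{proof}

We can now state and prove the Main Theorem in full.

\begin{Theorem}
\label{thm:main}
\leavevmode
\begin{enumerate}
\item The map $\Phi$ of Construction \ref{con:Phi} is a bijection from the data on $I\times J$ to the reduced tilings on $I\times J$ which have a one.
\item It restricts to a bijection from the double dissections of the strip to the reduced tilings with enough ones.
\item On triangulations of the strip, it agrees with the bijection of \cite{HJ1}.
\item Every tiling has exactly one of the following forms.
\begin{enumerate}
\item $t_{ij}=a_ib_j$, for positive integers $a_i,b_j$ with $\gcd_j b_j=1$.
\item An inflation of a tiling \eqref{equ:noones}, with $x,y$ as in Proposition \ref{pro:noones}.
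\item An inflation of $\Phi(x,y,R,B)$, for a datum whose paths each have at least two terms.
\end{enumerate}
Every choice of parameters gives a tiling. The parameters are unique, up to translating the intervals $I',J'$ of Definition \ref{def:inflation}.
\end{enumerate}
\end{Theorem}

\begin{proof}
(i) By Proposition \ref{pro:rows} and Lemma \ref{lem:star}, the rule $t=x*u$ is a bijection between the reduced tilings $t$ which have a one and the pairs $(x,u)$, up to translation, where $u$ is reduced with a one in each row. By the transposes of these results, $u=C*y$ for a pair $(y,C)$, unique up to translation, where $C$ is reduced with a one in each column. Moreover, by Lemma \ref{lem:star}, $C*y$ has a one in each row if and only if
\begin{equation}
\label{equ:visible}
  \text{each row of $C$ has a one in a column which is not hidden.}
\end{equation}
In this case $C$ is a reduced core. By Propositions \ref{pro:C} and \ref{pro:cores}, the reduced cores correspond bijectively to the full compatible pairs through $C=C(R,B)$. It remains to see that \eqref{equ:visible} holds if and only if $R\cup B$ meets no hidden column.

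Suppose that $l=\max\langle y\rangle$ is hidden. Then $l-1$ is not hidden, and $R$ does not meet column $l$ by Definition \ref{def:pair}. If $(k,l)\in B$, then row $k-1$ of $C$ has no one to the left of column $l$, so \eqref{equ:visible} fails. If $B$ does not meet column $l$, then for each $k$ we have $B_{(k,l-1)}=\emptyset$ and $R_{(k,l-1)}\subseteq R_{(k,l)}$. So $C_{kl}=1$ implies $C_{k,l-1}=1$. The half turn gives the corresponding statements for a hidden least element of $\langle y\rangle$, and the equivalence follows.

(ii) Let $t=\Phi(x,y,R,B)$ be defined on $\BZ\times\BZ$. If $(i,j)$ is a one, then $x_i$ and $y_j$ are integers by Lemma \ref{lem:star}. So if $t$ has enough ones, then $x$ and $y$ are unbounded in both directions.

Conversely, suppose that they are unbounded in both directions. Then the core $C(R,B)$, defined on $\BZ\times\BZ$, is a submatrix of $t$. Given $(i,j)$, we can therefore choose a one $p$ of $t$ above row $i$ and a one $q$ to the right of column $j$. If neither lies strictly northeast of $(i,j)$, then $p\ll q$, and the northeast corner of their rectangle does. That corner is a one by Lemma \ref{lem:rectangle}. The half turn deals with southwest quadrants.

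(iii) Let $\fT$ be a triangulation of the strip, and let $t$ be the $\SL$-tiling obtained from it by Conway--Coxeter counting. By \cite[prop.\ 4.3]{HJ1}, $t$ has enough ones, and its ones are the connecting arcs of $\fT$. By (ii), $t$ comes from a double dissection $(\fI,R,B)$, with paths $x,y$. For both $\fT$ and $\fI$, the exposed vertices index the rows and columns of $t$ which have ones. All adjacent minors of $C(R,B)$ are $1$ by Lemma \ref{lem:star}, so \eqref{equ:RB} shows that $R$ and $B$ both equal the set of connecting arcs of $\fT$.

Consecutive exposed vertices $i^\circ,k^\circ$ with $i<k$ lie in a triangle of $\fT$ with a vertex $j_\circ$. Then $t_{ij}=t_{kj}=1$, so \eqref{equ:star} gives $t_{lj}=\den(x_l)$ for $i\leq l\leq k$. On the other hand, counting from $j_\circ$ computes these $t_{lj}$ from $\fT$ by the rule in (F3). By (F2) and (F3), $\fT$ and $\fI$ have the same internal arcs between $i^\circ$ and $k^\circ$. The lower edge is treated by transposition.

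(iv) Case (a) describes the tilings of rank $1$. For the others, combine Propositions \ref{pro:inflation} and \ref{pro:noones} with (i).
\end{proof}

\begin{Remark}
It is easy to tell when one colour suffices. Call a tiling on $\BZ\times\BZ$ {\em balanced} if $\delta_p=\delta_{p-\eps}$ at each one $p$. By Lemma \ref{lem:star} and \eqref{equ:RB}, the tiling of a double dissection $(\fI,R,B)$ is balanced if and only if $R=B$. Then $\fI\cup R$ is non-crossing, and fullness says that among any two consecutive exposed vertices, at least one carries a connecting arc.

So the balanced reduced tilings with enough ones correspond to the non-crossing sets of arcs which have connecting arcs in every northeast and southwest quadrant, and whose cells have at most three vertices on each edge of the strip.
\end{Remark}

\begin{Example}
\label{exa:nopolygon}
A polygon dissection gives numbers by the following counting rule, see \cite[sec.\ 3]{BHJ1} and \cite{HJ2}. Label a starting vertex $0$ and the other vertices of its cells $1$. On entering a new cell through a side, label its remaining vertices by the sum of the labels on that side.

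The matrix in Figure \ref{fig:example} has ones in its southwest and northeast corners, but it does not arise by this rule from a dissection of the polygon $1^\circ,\ldots,6^\circ,1_\circ,\ldots,6_\circ$. Indeed, the crossing ones in rows $1,2$ and columns $4,5,6$ would place the five corresponding vertices in a single cell, which does not contain $3^\circ$. Counting from $3^\circ$ would enter this cell through a side containing neither $5_\circ$ nor $6_\circ$, and so would give them equal labels. But $t_{35}=2$ and $t_{36}=3$.
\end{Example}

\appendix

\section{Allowing the minor $-1$}
\label{app}

Tilings with bounded entries carry only a bounded amount of information per row and column. More precisely, there are at most $(16M^2)^n$ tilings of size $n\times n$ with entries at most $M$.

To see this, note that a tiling is determined by its first row, its first column, and the set $\{\,p\mid t_p=\delta_p=1\,\}$, because $\delta_p$ is forced by a congruence when $t_p\geq2$. By Lemma \ref{lem:rectangle}, this set lies on a monotone lattice path from the southwest corner to the northeast corner. There are at most $4^n$ such paths, and each has at most $4^n$ subsets.

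This fails if the minor $-1$ is allowed. Let $t_{ij}=1$ for even $i$, let $t_{ij}=2$ for odd $i$ and even $j$, and choose each remaining entry freely from $\{1,3\}$. All adjacent minors are $\pm1$, and we obtain at least $2^{\lfloor n/2\rfloor^2}$ matrices of size $n\times n$ with entries at most $3$. So this larger class, which we do not classify, has no description by a bounded amount of data per row and column.

\end{document}
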